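\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\arrow}{{\:\longrightarrow\:}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gotht}{{\mathfrak t}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}%
  {\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proof}{\noindent{\bf Proof:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.\ }}
\newcommand{\done}{\ \rule{4pt}{4pt}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Positive toric fibrations\\[2mm] and the Gauss map}\\[4mm]
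Claude. Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract} \\
Let a compact complex torus $T$ act freely and holomorphically on a
compact complex manifold $M$. Verbitsky proved that if the bundle
$M\to M/T$ is Q-positive, then every irreducible subvariety of $M$
which meets more than one orbit is a union of orbits. His proof
depends on Douady spaces, Fujiki class C and the Demailly--P\u aun
theorem. We give a short proof which uses only the basic theory of
analytic sets. Among the subvarieties with a given image in $M/T$,
a minimal one has constant fiberwise Gauss map. It therefore comes
from a multisection of a quotient bundle, and Stokes' formula
finishes the argument.
\end{minipage}
}

{\small \tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

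Many non-K\"ahler manifolds are total spaces of principal bundles
$\pi:M\to X$ whose fiber $T$ is a compact complex torus. The
Calabi--Eckmann manifolds are of this kind, and so are the compact
Lie groups with left-invariant complex structure. In these examples
a K\"ahler form of the base becomes exact on $M$, and this
restricts the subvarieties of $M$. In \cite{V2}, Verbitsky called
a bundle Q-positive if it has this property together with all its
quotients by proper subtori. He proved that an irreducible
subvariety of a compact Q-positive bundle is $T$-invariant unless
it lies in a fiber (Theorem \ref{main} below).

When $T$ is an elliptic curve, a counterexample would be
generically finite over its image, which Stokes' formula forbids
(\cite{V1}, \cite[Lemma 1.7]{V2}). Integration arguments of this
kind have since been used for other non-K\"ahler manifolds; see
\cite{PUV}, \cite{AKV}. The difficulty for $\dim T>1$ comes from
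subvarieties whose fibers have intermediate dimension. In
\cite{V2}, these fibers are regarded as points of the Douady space
of $T$. The relevant component of this space is compact and of
class C by theorems of Fujiki. It is replaced by a $T$-equivariant
K\"ahler model, using resolution of singularities and the work of
Demailly and P\u aun, and then a K\"ahler form of the base is shown
to become exact on the associated bundle. We know of no other proof
in the literature.

In this paper we remove the intermediate case by passing to a
smaller subvariety. If the tangent space to a fiber of $Z\subset M$
varies along that fiber, a single determinant cuts out a
hypersurface in $Z$ which still projects onto $\pi(Z)$. When no
such cut is possible, $Z$ is invariant under a subtorus $S$, and
$Z/S$ is generically finite over its image (Proposition
\ref{minimal}). The argument for elliptic bundles then applies to
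$Z/S$. No deformation spaces, resolutions or K\"ahler currents are
needed, and no result of \cite{V2} is assumed.

The ingredients have a history. The use of the Gauss map for
subvarieties of a torus is classical (Ueno \cite[\S 10]{U},
Griffiths and Harris \cite[\S 4]{GH}), and our determinantal
hypersurface is a fiberwise version of a polar variety (see
\cite{P}). Subvarieties of least dimension were studied in
\cite{OVV} for Oeljeklaus--Toma manifolds. The closest earlier work
is that of Abasheva and Verbitsky \cite[Lemma 5.6]{AV}. For a
subvariety of a nilmanifold whose fibers are {\em assumed} to be
unions of subtori, they show that the subtorus is constant, and
they divide by it to obtain a multisection. Step 3 in the proof of
Proposition \ref{minimal} follows their argument. What we add is
Step 2, which shows that minimality forces the fibers to have this
form, whatever the torus $T$ is.

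%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity and multisections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Q-positive toric bundles}

Throughout the paper, $T=\gotht/\Lambda$ is a compact complex torus
with Lie algebra $\gotht$. A subtorus is a closed connected complex
subgroup, possibly trivial. A subvariety is a closed reduced
complex analytic subset. Dimensions are complex.

\begin{definition}
Let $T$ act freely and holomorphically on a complex manifold $M$.
The quotient map $M\stackrel\pi\arrow X=M/T$ is called
{\bf a principal toric bundle}.
\end{definition}

For a subtorus $S\subset T$, the map $\pi$ factors as
\[ M\arrow M/S\stackrel{\pi_S}\arrow X. \]
Both arrows are locally trivial holomorphic bundles, with fibers
$S$ and $T/S$. The second one is the bundle $(M\times T/S)/T$
associated with the homomorphism $T\to T/S$.

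\begin{definition}
(\cite{V2}) A fibration over $X$ is {\bf convex} if some K\"ahler
form on $X$ pulls back to an exact form on its total space.
A principal toric bundle is {\bf Q-positive} if
$(M\times T_1)/T\to X$ is convex for every positive-dimensional
quotient torus $T_1$ of $T$.
\end{definition}

In particular, Q-positivity implies that $\pi_S$ is convex for
every subtorus $S\neq T$. Our aim is to prove the main theorem of
\cite{V2}.

\begin{theorem}\label{main}
(Verbitsky, \cite[Theorem 1.13]{V2})
Let $M\stackrel\pi\arrow X$ be a Q-positive principal toric bundle,
with $M$ compact. Then every irreducible subvariety $Z\subset M$
either lies in a fiber of $\pi$ or satisfies $Z=\pi^{-1}(\pi(Z))$.
\end{theorem}

\Proof See Section \ref{final}. \done

\subsection{Analytic sets and Stokes' formula}

We use the following textbook facts. For (A)--(C) see \cite{GR} or
\cite[Chapter II]{D}, and for (D) see \cite{L} or
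\cite[Chapter III]{D}.

\begin{description}
\item[(A)] A proper subvariety of an irreducible variety, such as
its singular locus, is nowhere dense, has smaller dimension, and
has connected complement. If $B$ is a subvariety of a variety $A$
and $A\setminus B$ is smooth, then the closure of each connected
component of $A\setminus B$ is an irreducible component of $A$.

\item[(B)] (Cartan) The ideal sheaf of a subvariety of a complex
manifold is locally finitely generated.

\item[(C)] (Remmert) Let $f$ be a holomorphic map from a compact
irreducible variety $A$ to a complex manifold. Then $f(A)$ is an
irreducible subvariety, whose dimension is the maximal rank of $df$
on the smooth locus of $A$. For every $a\in A$ one has
$\dim f(A)\geq \dim A-\dim_a f^{-1}(f(a))$.

\item[(D)] (Lelong) Smooth forms on a complex manifold are
integrable over the smooth locus of any compact irreducible
subvariety, and exact forms have integral zero.
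\end{description}

\begin{definition}
A compact irreducible subvariety $Y\subset M/S$ is
{\bf a multisection over $\pi_S(Y)$} if $\dim Y=\dim\pi_S(Y)$.
\end{definition}

The next lemma is the argument of \cite[Lemma 1.7]{V2}.

\begin{lemma}\label{stokes}
If $\pi_S$ is convex, then every multisection $Y\subset M/S$ is
a point.
\end{lemma}

\Proof Suppose that $m=\dim Y>0$, and let $\omega$ be a K\"ahler
form on $X$ with $\pi_S^*\omega=d\theta$. The form
$\pi_S^*\omega^m$ is non-negative on the smooth locus of $Y$. It is
positive at the points where $\pi_S|_Y$ has rank $m$, and such
points exist by (C). Hence
\[ 0<\int_Y\pi_S^*\omega^m
   =\int_Y d\big(\theta\wedge\pi_S^*\omega^{m-1}\big), \]
which contradicts (D). \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Gauss map of a minimal subvariety}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

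In this section $M\stackrel\pi\arrow X$ is an arbitrary principal
toric bundle. We regard the elements of $\gotht$ as holomorphic
vector fields on $M$. This identifies $\gotht$ with the subspace
$\ker d\pi\subset T_zM$ at each point $z\in M$.

\begin{claim}\label{flow}
Let $A\subset M$ be an irreducible subvariety, and $W\subset\gotht$
a subspace which is tangent to $A$ on a non-empty open set of
smooth points. Then the closure of the subgroup $\exp W\subset T$
preserves $A$.
\end{claim}

\Proof For small $v\in W$, the element $\exp v$ maps a non-empty
open subset of $A$ into $A$. By (A), it maps all of $A$ into $A$,
and so does its inverse. These elements generate $\exp W$, and the
stabilizer of $A$ is closed in $T$. \done

\begin{definition}
A compact irreducible subvariety $Z\subset M$ is {\bf minimal} if
no irreducible subvariety $Z'\subsetneq Z$ satisfies
$\pi(Z')=\pi(Z)$.
\end{definition}

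\begin{proposition}\label{minimal}
Let $Z\subset M$ be minimal. Then there is a subtorus $S\subset T$
preserving $Z$ such that $Z/S\subset M/S$ is a multisection over
$\pi(Z)$.
\end{proposition}

\Proof

\step{1} {\em The Gauss map.} For $z\in Z$, put
\[ W_z:=T_zZ\cap\gotht, \]
where $T_zZ$ is the Zariski tangent space. If $f_1,\dots,f_r$ are
local generators of the ideal sheaf of $Z$, then $W_z$ is the
kernel of the linear map
\begin{equation}\label{matrix}
\gotht\arrow\C^r,\qquad v\mapsto(d_zf_1(v),\dots,d_zf_r(v)),
\end{equation}
which depends holomorphically on $z$.

Let $k$ be the least value of $\dim W_z$ at a smooth point of $Z$,
and $U$ the set of smooth points where it is attained. The
complement of $U$ is a proper subvariety of $Z$, so $U$ is a
connected manifold. Over $U$, the spaces $W_z$ form a holomorphic
vector bundle and define {\bf the Gauss map}
\[ \gamma:\;U\arrow\Gr(k,\gotht),\qquad \gamma(z)=W_z. \]
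Since $W_z$ is the kernel of $d\pi$ on $T_zZ$, the map $\pi|_U$ has
constant rank, and (C) gives
\begin{equation}\label{dim}
\dim\pi(Z)=\dim Z-k.
\end{equation}
We call the connected components of the fibers of $\pi|_U$
{\bf leaves}. They are $k$-dimensional manifolds with tangent
spaces $W_z$.

\step{2} {\em The map $\gamma$ is constant on each leaf.}
Suppose that $W_a\neq W_b$ for two points $a,b$ of a leaf $F$.
Take a vector in $W_a\setminus W_b$, and a complex subspace
$L\subset\gotht$ which contains it and is complementary to $W_b$.
The set
\[ D:=\{z\in Z\ |\ W_z\cap L\neq0\} \]
contains $a$ and does not contain $b$. It is a subvariety of $Z$,
because it is defined locally by the minors of order $\dim L$ of
the map \eqref{matrix} restricted to $L$.

On $U$, the set $D$ is the zero locus of the determinant of the
projection $W_z\to\gotht/L$, which is a map of bundles of rank $k$.
This determinant is non-zero at $b$, and both $U$ and $F$ are
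connected. Therefore $D$ cuts out a hypersurface in $U$ and a
hypersurface in $F$. Let $Z'$ be an irreducible component of $D$
through $a$. Then $\dim Z'=\dim Z-1$. Near $a$, the fiber of
$\pi|_{Z'}$ through $a$ is contained in $D\cap F$, which has
dimension $k-1$. By (C) and \eqref{dim},
\[ \dim\pi(Z')\geq(\dim Z-1)-(k-1)=\dim\pi(Z). \]
As $\pi(Z)$ is irreducible, $\pi(Z')=\pi(Z)$. This contradicts the
minimality of $Z$.

\step{3} {\em The map $\gamma$ is constant, and its value is the
Lie algebra of a subtorus.} Let $W$ be the value of $\gamma$ on a
leaf $F$, and let $S$ be the closure of $\exp W$, a connected real
Lie subgroup of $T$. By (A), the closure $\overline F$ is an
irreducible component of a fiber of $\pi|_Z$. By Claim \ref{flow},
it is preserved by $S$. Thus the $S$-orbit of a point $z\in F$ lies
in $Z$, and
\[ W\subset\Lie S\subset W_z=W. \]
Hence $S$ is a complex subtorus with Lie algebra $W$.

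In particular, $W$ is spanned by finitely many vectors of the
lattice $\Lambda$, and there are only countably many such
subspaces. So $\gamma(U)$ is a connected, at most countable subset
of a metric space, that is, a single point. Therefore $W$ and $S$
do not depend on the leaf.

\step{4} Now $W$ is tangent to $Z$ everywhere on $U$, so $S$
preserves $Z$ by Claim \ref{flow}. Since $M\to M/S$ is locally a
product, $Z/S$ is a compact irreducible subvariety of $M/S$ of
dimension $\dim Z-k$. By \eqref{dim}, it is a multisection over
$\pi(Z)$. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subvarieties of Q-positive bundles}
\label{final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf Proof of Theorem \ref{main}:}
Among the irreducible subvarieties $Z_0\subset Z$ with
$\pi(Z_0)=\pi(Z)$, choose one of least dimension. It is minimal, so
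Proposition \ref{minimal} gives a subtorus $S$ preserving $Z_0$
such that $Z_0/S$ is a multisection over $\pi(Z)$.

If $S=T$, then $\pi^{-1}(\pi(Z))=Z_0\subset Z$, and hence
$Z=\pi^{-1}(\pi(Z))$. If $S\neq T$, then $\pi_S$ is convex, and
$Z_0/S$ is a point by Lemma \ref{stokes}. Its image $\pi(Z)$ is
then a point too, so $Z$ lies in a fiber. \done

\begin{remark}
The same proof gives the variant \cite[Proposition 4.1]{V2}. There
$M$ is compact, $\pi(Z)=X$ has dimension $m>0$, and the forms
$\omega$ in the definition of Q-positivity are only required to be
closed semi-positive $(1,1)$-forms with $\omega^m\neq0$ somewhere.
Let $Y\subset M/S$ be a multisection over $X$, with $S\neq T$. The
preimage in $Y$ of the set $\{\omega^m\neq0\}$ is open and
non-empty, so it meets the dense set of smooth points where
$\pi_S|_Y$ has rank $m$. The integral in Lemma \ref{stokes} is
again positive, which is impossible. Therefore $S=T$ and $Z=M$.
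\end{remark}

\begin{remark}
Proposition \ref{minimal} involves no positivity, so it also gives
an exact criterion. For a compact principal toric bundle over any
base, the conclusion of Theorem \ref{main} holds if and only if no
quotient $M/S$ with $S\neq T$ contains a positive-dimensional
multisection. Sufficiency is what the proof above shows.
Conversely, suppose that such a quotient contains a multisection of
dimension $m>0$. Its preimage in $M$ is irreducible, because $S$ is
connected, and does not lie in a fiber. It has dimension
$m+\dim S<m+\dim T$, so it is not $T$-invariant.
\end{remark}

{\small
\begin{thebibliography}{OVV}

\bibitem[AV]{AV} A. Abasheva, M. Verbitsky,
{\em Algebraic dimension and complex subvarieties of hypercomplex
nilmanifolds}, arXiv:2103.05528.

\bibitem[AKV]{AKV} L. Abubakarova, A. Kuznetsova, M. Verbitsky,
{\em Projective subvarieties of Bogomolov--Guan manifolds and
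quasi-diagonals in products of elliptic curves}, arXiv:2606.08599.

\bibitem[D]{D} J.-P. Demailly,
{\em Complex analytic and differential geometry},
online book, Institut Fourier, Grenoble.

\bibitem[GR]{GR} H. Grauert, R. Remmert,
{\em Coherent analytic sheaves},
Grundlehren Math. Wiss. 265, Springer, 1984.

\bibitem[GH]{GH} P. Griffiths, J. Harris,
{\em Algebraic geometry and local differential geometry},
Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 355--452.

\bibitem[L]{L} P. Lelong,
{\em Int\'egration sur un ensemble analytique complexe},
Bull. Soc. Math. France 85 (1957), 239--262.

\bibitem[OVV]{OVV} L. Ornea, M. Verbitsky, V. Vuletescu,
{\em Flat affine subvarieties in Oeljeklaus--Toma manifolds},
Math. Z. 292 (2019), 839--847.

\bibitem[PUV]{PUV} T. Panov, Yu. Ustinovskiy, M. Verbitsky,
{\em Complex geometry of moment-angle manifolds},
Math. Z. 284 (2016), 309--333.

\bibitem[P]{P} R. Piene,
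{\em Polar classes of singular varieties},
Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 247--276.

\bibitem[U]{U} K. Ueno,
{\em Classification theory of algebraic varieties and compact
complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[V1]{V1} M. Verbitsky,
{\em Stable bundles on positive principal elliptic fibrations},
Math. Res. Lett. 12 (2005), 251--264; arXiv:math/0403430.

\bibitem[V2]{V2} M. Verbitsky,
{\em Positive toric fibrations},
J. London Math. Soc. (2) 79 (2009), 294--308; arXiv:math/0703162.
Statement numbers refer to the arXiv version.

\end{thebibliography}
}

\end{document}
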